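\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\du}{\mathfrak{d}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Charge feedback stabilizes every planar ideal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ideal fluid of charged particles in an external magnetic field can be controlled through its charge so that the closed loop is a Lie-Poisson system. We show that every equilibrium of the two-dimensional Euler equation, on any smooth compact planar domain or periodic channel, is stabilized by a linear feedback of this kind. A spatially constant charge suffices, and no perturbation, however large, grows by more than a prescribed factor $1+\eps$.

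If the control has to vanish at the equilibrium, the exponential growth rate of perturbations can still be made arbitrarily small. An explicit shear flow shows that, for controls of finite type, growth cannot always be removed altogether.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Charged fluids and the stabilization problem}
Consider an ideal incompressible fluid which carries a charge $q$ and is exposed to an external magnetic field $dA$. With $P$ the Leray projection, its momentum $\nu$ and velocity $u$ satisfy
\[
 \dot\nu=-PL_u\nu+f,\qquad u=P(\nu-qA),\qquad f=P\big(q\,d(A\cdot u)\big).
\]
The charge is the actuated variable. One looks for a linear feedback $q=-C\nu$ such that $f$ vanishes and $\nu=\mu_Cu$ for an inner product $\mu_C$. The closed loop is then the Euler equation of a new kinetic energy. It has the same Casimir functions as the free fluid and is accessible to the stability method of \cite{A66,HMRW85}. We ask which steady flows can be stabilized by a choice of $A$ and $C$.

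\subsection{Controlled Hamiltonians for ideal fluids}
Stabilization by a change of kinetic energy goes back to work on the satellite with a rotor \cite{K85,BKMS92,BLM01}. Hochgerner \cite{H21} carried it over to the charged fluid of \cite{GBTV13}. He found a family of controls with $f=0$, which in terms of the velocity is
\begin{equation}\label{e:old}
 q=-\gamma\,A\cdot u,\qquad \gamma\in\R .
\end{equation}
His stability theorem treats the shear flow $(\cos y,0)$ in a channel of arbitrary length and width $Y\pi$, where $\frac12\le Y<1$, for perturbations without boundary circulation. General matching conditions were derived in \cite{H20}. In \cite{H23} nonlinear dissipative controls are added and applied to a shear flow in Hall magnetohydrodynamics. Stabilization of special flows by boundary control \cite{G05,N13} rests on a different mechanism. We know of no result in the Lie-Poisson setting which covers general equilibria.

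\subsection{Feedback laws without force term}
In \cite{H21} the law \eqref{e:old} is regarded as being determined by $f=0$. Theorem~\ref{thm:class} solves this condition completely and finds exactly one further term. On each component $\Om$ of $\{A\neq0\}$,
\[
 \tag{\ref{e:class}} q=-\gamma_\Om\,A\cdot u+\ell_\Om(u),
\]
where $\ell_\Om$ is a linear functional. All our stabilizing controls come from this term. With $n(n+1)$ charges in dimension $n$ the condition $f=0$ ceases to be a restriction: every Lie-Poisson system for volume preserving flows is a closed loop (Theorem~\ref{thm:univ}).

\subsection{Stabilization of planar flows}
Our main result is Theorem~\ref{thm:main}. For every planar equilibrium $\nu_e$ and every $\eps>0$ there is a control such that
\[
 \tag{\ref{e:main}} \|\nu(t)-\nu_e\|_*\le(1+\eps)\,\|\nu(0)-\nu_e\|_*
\]
for all solutions and all times. Here $\|\cdot\|_*$ is the $H^1$ norm formed from vorticity and boundary circulations. There is no condition on the flow, the size or topology of the domain, or the perturbation. As in \cite{H21}, the potential $A$ is part of the design, and the control changes the velocity belonging to $\nu_e$. One may prescribe the velocity instead of the momentum.

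\subsection{Controls which vanish at the equilibrium}
The strongest requirement is that the control be zero at the equilibrium, so that momentum and velocity are both unchanged. Theorem~\ref{thm:vanish} shows that \eqref{e:main} can then be achieved, for every equilibrium, with $e^{\eps|t|}$ in place of $1+\eps$. It gives a uniform bound if the stream function is a function of the vorticity with nowhere vanishing derivative. This covers $(\cos y,0)$ in every channel.

A uniform bound is not possible in general. The shear flow with profile $e^{-1/y}\cos(y^{-2})$ stays linearly unstable under every such control of finite type (Theorem~\ref{thm:nogo}). We do not decide whether this flow can be made Lyapunov stable in a sense which excludes a linear estimate, nor what controls of infinite type can do.

\subsection{Structure of the paper}
Section~\ref{sec:match} determines the feedback laws. Section~\ref{sec:stab} proves the main theorem, and Section~\ref{sec:vanish} treats controls which vanish at the equilibrium. Section~\ref{sec:charge} admits perturbations of the charge. Section~\ref{sec:shear} returns to the sinusoidal shear flow. Two auxiliary lemmas are proved in the appendix.

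\section{Feedback control of charged fluids}\label{sec:match}

\subsection{The closed loop equations}
Let $M$ be a compact connected domain with smooth boundary in $\R^n$, $n\ge2$, or in the flat cylinder $(\R/X\pi\Z)\times\R$. Vector fields are identified with one-forms. Let $\du$ be the space of smooth divergence free fields tangent to $\del M$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the $L^2$ product and norm, and $P$ for the orthogonal projection onto $\du$. Its kernel consists of the exact forms, so that $P$ identifies the smooth dual of $\du$ with $\du$. The letter $c$ denotes positive constants.

Take a torus as gauge group, with unit inertia tensor, potentials $A_j$ and charges $q_j$. The momentum equation of \cite{H21} is $\dot\nu=-PL_u\nu-P\sum q_j\,dX_j$, where $X_j=q_j-A_j\cdot u$ and $L_u$ is the Lie derivative of one-forms. Since $q_j\,dq_j$ is exact, this reads
\begin{equation}\label{e:sys}
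 \dot\nu=-PL_u\nu+f,\qquad u=P\Big(\nu-\sum q_jA_j\Big),\qquad f=P\sum q_j\,d(A_j\cdot u).
\end{equation}
For every linear $C$, a force on the charges which preserves the relation $q=-C\nu$ is given in \cite{H21}. Except in Section~\ref{sec:charge}, we therefore regard the charges as prescribed by the feedback.

\subsection{One charge}
Let there be a single charge, given by $q=Qu$ with a linear map $Q:\du\to C^\infty(M)$. Then $\nu=\mu_Cu$, where
\[
 \mu_Cu:=u+P\big((Qu)A\big).
\]
We call the control $(A,Q)$ \emph{admissible} if $f=0$ for all $u$, and $\mu_C$ is a symmetric bijection of $\du$ with $\ip{\mu_Cu}{u}\ge c\|u\|^2$. In this case $C=-Q\mu_C^{-1}$ and \eqref{e:sys} becomes
\begin{equation}\label{e:LP}
 \dot\nu=-PL_u\nu,\qquad u=\mu_C^{-1}\nu .
\end{equation}
This is the Lie-Poisson system of $h_C(\nu)=\frac12\ip{\nu}{\mu_C^{-1}\nu}$.

\begin{theorem}\label{thm:class}
If $f=0$ for all $u\in\du$, then for each connected component $\Om$ of $\{A\ne0\}$ there are a constant $\gamma_\Om$ and a linear functional $\ell_\Om$ such that
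\begin{equation}\label{e:class}
 Qu=-\gamma_\Om\,A\cdot u+\ell_\Om(u)\quad\text{on }\Om .
\end{equation}
Conversely, if $\{A\neq0\}$ is a finite disjoint union of relatively open sets $\Om_j$, on each of which $Q$ has the form \eqref{e:class}, then $f=0$.
\end{theorem}

Controls as in the second statement are said to be of \emph{finite type}. By the first statement, an admissible control is of finite type whenever $\{A\ne0\}$ has finitely many components.

\begin{proof}
Fix an interior point $x$ with $A(x)\neq0$, and let $\alpha(u)$ and $\beta(u)$ be the values of $d(Qu)$ and $d(A\cdot u)$ at $x$. The map $\beta$ is onto $\R^n$, because there are $u\in\du$ with $u(x)=0$ and any trace free derivative at $x$.

If $f=0$, then $\alpha(u)\wedge\beta(u)=0$. Polarization gives
\[
 \alpha(u)\wedge\beta(v)+\alpha(v)\wedge\beta(u)=0 .
\]
Hence $\beta(u)=0$ implies $\alpha(u)=0$, so that $\alpha=B\beta$ for a matrix $B$. As $B\xi\wedge\xi=0$ for all $\xi$, this matrix is scalar. Thus $d(Qu)=-\gamma\,d(A\cdot u)$ in the interior of $\Om$, with a function $\gamma$ independent of $u$. It is smooth since $\beta$ is onto. Applying $d$ gives $d\gamma\wedge d(A\cdot u)=0$ for all $u$. So $\gamma$ is constant on $\Om$, and so is $Qu+\gamma A\cdot u$.

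For the converse, let $\phi=\ell_j(u)A\cdot u-\frac12\gamma_j(A\cdot u)^2$ on $\Om_j$ and $\phi=0$ elsewhere. This function is Lipschitz, since $A$ vanishes on the relative boundary of $\Om_j$. Almost everywhere $d\phi=(Qu)\,d(A\cdot u)$. Hence $\phi$ is smooth and $f=0$.
\end{proof}

\subsection{Several charges}
Let $x^1,\dots,x^n$ be global coordinates on $M$ (for the cylinder, embed it in the plane). Consider the $n(n+1)$ potentials $A_k=dx^k$ and $A_{kl}=x^l\,dx^k$. In Cartesian coordinates their magnetic fields are constant.

\begin{theorem}\label{thm:univ}
Let $\mathcal K:\du\to\du$ be any map and write $W=\nu-\mathcal K\nu=\sum W_k\,dx^k$. The feedback
\[
 q_{kl}=\del_lW_k,\qquad q_k=W_k-\sum_l x^l\del_lW_k
\]
yields $u=\mathcal K\nu$ and $f=0$. In particular, the Lie-Poisson system of any Hamiltonian $h$ with $\delta h/\delta\nu\in\du$ is a closed loop of \eqref{e:sys}.
\end{theorem}

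\begin{proof}
Summing over all charges, $\sum q_jA_j=W$, whence $u=\mathcal K\nu$. Further $dq_k+\sum_lx^l\,dq_{kl}=0$ for each $k$, whence $\sum(A_j\cdot u)\,dq_j=0$. Therefore $\sum q_j\,d(A_j\cdot u)=d(W\cdot u)$ is exact.
\end{proof}

The use of extra unknowns to turn a differential constraint into linear algebra is borrowed from Nash \cite{N56}.

\section{Stabilization of two-dimensional flows}\label{sec:stab}

\subsection{Conserved quantities}
From now on $n=2$, and there is one charge unless stated otherwise. Let $\om=\curl\nu$, and let $c_i(\nu)$ be the circulation of $\nu$ along the component $\Gamma_i$ of the oriented boundary. The elements of $\du$ are the fields $\nabla^s\phi=(-\del_y\phi,\del_x\phi)$ with $\phi$ constant on each $\Gamma_i$. By Stokes' theorem,
\begin{equation}\label{e:ibp}
 \ip{\nu}{\nabla^s\phi}=-\int_M\om\phi+\sum c_i(\nu)\,\phi|_{\Gamma_i}.
\end{equation}
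By the standard div-curl estimate,
\[
 \|\nu\|_*^2:=\int_M\om^2+\sum c_i(\nu)^2
\]
defines a norm on $\du$ which is equivalent to the $H^1$ norm. Equation \eqref{e:LP} is equivalent to
\begin{equation}\label{e:vort}
 \dot\om+u\cdot\nabla\om=0,\qquad \dot c_i=0,\qquad u=\mu_C^{-1}\nu .
\end{equation}
It conserves $h_C$ and the integral of every function of $\om$.

Solutions are understood to be smooth, and our estimates hold on any interval of existence. For the controls constructed below, $u-\nu$ stays bounded in a finite dimensional space of smooth fields, so the classical proof of global existence \cite{MP94} applies.

An \emph{Euler equilibrium} is a field $\nu_e=\nabla^s\psi_e\in\du$ with $\nu_e\cdot\nabla\om_e=0$.

\begin{lemma}\label{lem:bdry}
The vorticity of an Euler equilibrium is constant on each $\Gamma_i$.
\end{lemma}

\begin{proof}
Suppose that the tangential derivative of $\om_e$ has no zero on some boundary arc. Then $\nu_e=0$ on this arc, and the Hessian of $\psi_e$ there is $\om_e\,\mathbf n\otimes\mathbf n$, with $\mathbf n$ the unit normal. The normal derivative of $\nabla^s\psi_e\cdot\nabla\om_e=0$ shows that the product of $\om_e$ and its tangential derivative vanishes. So $\om_e=0$ on the arc, a contradiction.
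\end{proof}

\subsection{A global stability estimate}
Let $\nu_e\in\du$ be any field whose vorticity is constant on each $\Gamma_i$. Write $\eta=\nu-\nu_e$ and $\delta\om=\curl\eta$. Let $G\in C^1(\R)$ be smooth on the range of $\om_e$, with $0<g_0\le G'\le g_1$, and let $\hat G$ be a primitive. Put
\[
 w=-\nabla^sG(\om_e)\in\du,\qquad m(\eta)=\ip{w}{\eta},
\]
and choose $c_w$ with $|m(\eta)|\le c_w\|\eta\|_*$. The Casimir function
\[
 \Cas(\nu)=\int_M\hat G(\om)-\sum G(\om_e|_{\Gamma_i})\,c_i(\nu)
\]
satisfies, by \eqref{e:ibp} and Taylor's formula,
\begin{equation}\label{e:cas}
 \Cas(\nu)-\Cas(\nu_e)=m(\eta)+R(\eta),\qquad g_0\|\delta\om\|^2\le2R(\eta)\le g_1\|\delta\om\|^2 .
\end{equation}
The next lemma is a variant of Arnold's argument \cite{A66,AK98}. It allows a rank one term of either sign and any size in the second variation.

\begin{lemma}\label{lem:stab}
Suppose that an admissible control satisfies
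\begin{equation}\label{e:hyp}
 \frac{h_C(\nu_e+\eta)-h_C(\nu_e)}{k}=m(\eta)+\frac\theta2\,m(\eta)^2+r(\eta),\qquad |r(\eta)|\le\tau\|\eta\|_*^2,
\end{equation}
for all $\eta\in\du$, with constants $k,\theta\neq0$. Let $\delta=4\tau+8c_w\sqrt{|\theta|\tau}$ and assume $2\delta<g_0$. Then $\nu_e$ is an equilibrium of \eqref{e:LP} with velocity $kw$, and all solutions satisfy
\[
 \|\eta(t)\|_*^2\le\frac{g_1}{g_0-2\delta}\,\|\eta(0)\|_*^2 .
\]
\end{lemma}

\begin{proof}
The linear part of \eqref{e:hyp} gives $\mu_C^{-1}\nu_e=kw$. Since $w\cdot\nabla\om_e=0$, this is an equilibrium of \eqref{e:vort}.

Let $t>0$; negative times are treated in the same way. Let $\mathcal N$ be the maximum of $\|\eta\|_*$ on $[0,t]$, and put $Z=1+\theta m$. By \eqref{e:hyp} the quantity $Z^2+2\theta r$ is conserved. Hence any two values of $Z^2$ on $[0,t]$ differ by at most $a^2:=4|\theta|\tau\mathcal N^2$. We claim that
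\begin{equation}\label{e:claim}
 |m(t)-m(0)|\le\delta\mathcal N^2 .
\end{equation}

If $Z\ge\frac12$ on $[0,t]$, then $|Z(t)-Z(0)|\le a^2$, and so $|m(t)-m(0)|\le4\tau\mathcal N^2$.

Otherwise $|\theta m|>\frac12$ at some time, whence $1\le2|\theta|c_w\mathcal N$. If $Z(0)$ and $Z(t)$ have the same sign, then $|Z(t)-Z(0)|\le a$. If not, $Z$ has a zero in $[0,t]$, so $|Z|\le a$ throughout. In both cases
\[
 |m(t)-m(0)|\le\frac{2a}{|\theta|}=4\sqrt{\tau/|\theta|}\;\mathcal N\le8c_w\sqrt{|\theta|\tau}\;\mathcal N^2 .
\]
This proves \eqref{e:claim}.

Since $m+R$ and the circulations are conserved, \eqref{e:cas} and \eqref{e:claim} give
\[
 g_0\|\eta(t)\|_*^2\le g_1\|\eta(0)\|_*^2+2\delta\mathcal N^2 .
\]
Apply this at a time where the maximum $\mathcal N$ is attained.
\end{proof}

\subsection{Control by a spatially constant charge}
Assume that $D:=\ip{w}{\nu_e}\neq0$. For a gain $k$ with $kD>\|\nu_e\|^2$ define
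\begin{equation}\label{e:control}
 A=kw-\nu_e,\qquad \kappa=\frac1{\ip{A}{\nu_e}}=\frac{1}{kD-\|\nu_e\|^2}>0,\qquad q=-\kappa\ip{A}{\nu}.
\end{equation}
Then $u=\nu+\kappa\ip{A}{\nu}A$, and $Qu=-\kappa\ip{A}{u}/(1+\kappa\|A\|^2)$. The control is admissible, with
\[
 h_C(\nu)=\tfrac12\|\nu\|^2+\tfrac\kappa2\ip{A}{\nu}^2,\qquad \mu_C^{-1}\nu_e=kw .
\]
Inserting $\ip{A}{\eta}=km-\ip{\nu_e}{\eta}$ shows that \eqref{e:hyp} holds with
\[
 \theta=\kappa k,\qquad r(\eta)=\frac{\|\eta\|^2}{2k}-\kappa\,m(\eta)\ip{\nu_e}{\eta}+\frac{\kappa}{2k}\ip{\nu_e}{\eta}^2 .
\]
As $kD\to\infty$ we have $\theta\to1/D$ and $\tau=O(1/|k|)$, and therefore
\begin{equation}\label{e:delta0}
 \delta\to0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $M$ be two-dimensional and $\eps>0$.
\begin{enumerate}[\upshape(1)]
\item For every Euler equilibrium $\nu_e$ there is an admissible control with spatially constant charge such that $\nu_e$ is an equilibrium of \eqref{e:LP} and
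\begin{equation}\label{e:main}
 \|\nu(t)-\nu_e\|_*\le(1+\eps)\,\|\nu(0)-\nu_e\|_*
\end{equation}
for all solutions and all $t$.
\item For every $u_e\in\du$ there is a control of the same kind such that $\nu_e:=\mu_Cu_e$ is an equilibrium of \eqref{e:LP} and \eqref{e:main} holds. In particular, $\|u(t)-u_e\|_*\le c\,\|u(0)-u_e\|_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\om_e$ is constant, take $A=0$. Then $\delta\om$ is transported and $\|\eta\|_*$ is conserved.

Let $\om_e$ be non-constant. By Lemma~\ref{lem:bdry}, Lemma~\ref{lem:stab} and \eqref{e:delta0}, it suffices to find $G$ with $g_1/g_0$ arbitrarily close to $1$ and $D\neq0$. By \eqref{e:ibp},
\[
 D=D(G)=\int_MG(\om_e)\,\om_e-\sum G(\om_e|_{\Gamma_i})\,c_i(\nu_e),
\]
which is linear in $G$. The range of $\om_e$ contains an open interval which avoids $0$ and the finitely many values $\om_e|_{\Gamma_i}$. Let $G_1\ge0$ be a non-zero smooth function supported in this interval. Then $D(G_1)\neq0$. Hence $D(\mathrm{id}+sG_1)$ vanishes for at most one $s$, and we take $G=\mathrm{id}+sG_1$ with a suitable small $s$.

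(2) For $u_e=0$ take $A=0$. Otherwise write $u_e=\nabla^s\psi$ with $\int_M\psi=0$. By the Lax-Milgram lemma and elliptic regularity there is $\nu_1\in\du$ with $\ip{\nu_1}{\nabla^s\phi}=\int_M\psi\phi$ for all $\nabla^s\phi\in\du$. By \eqref{e:ibp} its vorticity is $-\psi$, which is constant on each $\Gamma_i$.

Apply \eqref{e:control} to $\nu_1$ with $G=\mathrm{id}$. Then $w=u_e$ and $D=\|\psi\|^2>0$. For large $k$, the field $\nu_1$ is an equilibrium with velocity $ku_e$ which satisfies \eqref{e:main}. Equation \eqref{e:LP} is invariant under the scaling $\nu(t)\mapsto k^{-1}\nu(t/k)$. So \eqref{e:main} also holds for $\nu_e=\nu_1/k$, whose velocity is $u_e$. Finally, $\mu_C$ and its inverse are bounded in $\|\cdot\|_*$.
\end{proof}

\begin{remark}[Physical meaning of the control]
For a spatially constant charge, \eqref{e:sys} is equivalent to
\[
 \dot u+\nabla_uu=-\nabla\pi-q\,i_udA-\dot q\,A
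\]
with a pressure $\pi$. This describes a fluid of fixed unit charge in the potential $q(t)A$, the last term being the induced electric field. The control can thus be realized by measuring one number and modulating the strength of one magnetic field. If $u_e$ in (2) is an Euler equilibrium, the Lorentz force at the equilibrium is a gradient and changes only the pressure.

The transported vorticity is $\curl u+q\curl A$. That a fixed background vorticity can stabilize a flow is classical \cite{K49}, and this effect underlies the choice of $A$. The content of the theorem is that it can always be produced by a linear feedback with a positive definite kinetic energy, and with the bound \eqref{e:main}.
\end{remark}

\section{Controls which vanish at the equilibrium}\label{sec:vanish}
Let $u_e\ne0$ be an Euler equilibrium. We now require $Qu_e=0$, so that $\nu_e=\mu_Cu_e=u_e$.

\subsection{Stabilization}
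The idea is to give a large inertia to all large scale motions orthogonal to $u_e$.

\begin{proposition}\label{prop:E}
For every $\tau_0>0$ there is an admissible control of finite type with $Qu_e=0$ and
\[
 \mu_C^{-1}\eta=\frac{\ip{u_e}{\eta}}{\|u_e\|^2}\,u_e+E\eta,\qquad\|E\eta\|\le\tau_0\|\eta\|_*\quad(\eta\in\du).
\]
\end{proposition}

\begin{proof}
Extend $z_0=u_e/\|u_e\|$ to an orthonormal basis $z_0,z_1,\ldots\in\du$ of the $L^2$ closure of $\du$. Let $\Pi_N$ project onto the span of $z_0,\dots,z_N$. By Rellich's theorem we can fix $N$ and $\Lambda>0$ so large that
\[
 E_0:=(1+\Lambda)^{-1}(\Pi_N-\Pi_0)+1-\Pi_N
\]
satisfies $\|E_0\eta\|\le\frac12\tau_0\|\eta\|_*$.

Lemma~\ref{lem:disjoint} provides smooth forms $A_0,\dots,A_N$ with disjoint supports and $PA_j$ as close to $z_j$ in $L^2$ as we wish. For $j\ge1$ put
\[
 t_j=\ip{A_j}{u_e}/\ip{A_0}{u_e},\qquad b_j=P(A_j-t_jA_0).
\]
Then $b_j$ is orthogonal to $u_e$ and close to $z_j$. Choose smooth functions $\chi_j$ equal to $1$ on the support of $A_j$ and to $0$ on the other supports. Define
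\[
 A=\sum_{j=0}^NA_j,\qquad Qu=\Lambda\sum_{j=1}^N\ip{b_j}{u}\,(\chi_j-t_j\chi_0).
\]
This control is of finite type, with $\Om_j=\{A_j\neq0\}$ and $\gamma_j=0$, and $Qu_e=0$. Moreover $\mu_C=1+\Lambda\sum b_j\otimes b_j$, so the control is admissible. As $b_j\to z_j$, the inverse of $\mu_C$ tends to $\Pi_0+E_0$ in the $L^2$ operator norm.
\end{proof}

\begin{theorem}\label{thm:vanish}
Let $\nu_e=u_e=\nabla^s\psi_e\neq0$ be an Euler equilibrium and $\eps>0$.
\begin{enumerate}[\upshape(1)]
\item There is an admissible control of finite type with $Qu_e=0$ such that all solutions satisfy $\|\eta(t)\|_*\le e^{\eps|t|}\|\eta(0)\|_*$.
\item Suppose that $\psi_e=\Psi(\om_e)$, where $\Psi$ is smooth and $\Psi'\neq0$ on the range of $\om_e$. Then the control can be chosen such that, in addition,
\[
 \|\eta(t)\|_*\le(1+\eps)\Big(\frac{\max|\Psi'|}{\min|\Psi'|}\Big)^{1/2}\|\eta(0)\|_*\qquad\text{for all }t .
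\]
\end{enumerate}
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:E} with small $\tau_0$.

(1) Since $u_e\cdot\nabla\om_e=0$, equation \eqref{e:vort} gives
\[
 \del_t\delta\om+u\cdot\nabla\delta\om=-E\eta\cdot\nabla\om_e .
\]
The circulations are constant, so $|\frac{d}{dt}\|\eta\|_*^2|\le2\tau_0\|\nabla\om_e\|_\infty\|\eta\|_*^2$.

(2) Let $k=-\operatorname{sign}\Psi'$ and $G=-k\Psi$, extended affinely outside the range of $\om_e$. Then $w=ku_e$, and we may take $g_0=\min|\Psi'|$ and $g_1=\max|\Psi'|$. We have
\[
 h_C(\nu_e+\eta)-h_C(\nu_e)=\ip{u_e}{\eta}+\frac{\ip{u_e}{\eta}^2}{2\|u_e\|^2}+\frac12\ip{\eta}{E\eta}.
\]
This is \eqref{e:hyp} with $\theta=k/\|u_e\|^2$ and $\tau\le c\tau_0$. Apply Lemma~\ref{lem:stab}.
\end{proof}

\begin{remark}[Six charges]
With the six charges of Theorem~\ref{thm:univ} one can achieve $E=0$. The proof of (1) then shows that $\|\eta\|_*$ is conserved, for every equilibrium. However, the resulting Hamiltonian has rank one and does not come from an inner product.
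\end{remark}

\subsection{An obstruction}
We show that the exponential in Theorem~\ref{thm:vanish}(1) cannot be replaced by a constant. Let $M=(\R/X\pi\Z)\times[0,Y\pi]$ with arbitrary $X,Y>0$, and consider the smooth shear flow
\begin{equation}\label{e:chirp}
 u_e=(U(y),0),\qquad U(y)=e^{-1/y}\cos(y^{-2}).
\end{equation}
Perturbations $\eta$ with vanishing circulations are identified with their vorticities $\zeta$, which have mean zero. For an admissible control with $Qu_e=0$, the linearization of \eqref{e:vort} is
\[
 \dot\zeta=\mathcal L\zeta:=-U\del_x\zeta+U''v_2,\qquad (v_1,v_2)=\mu_C^{-1}\eta .
\]
The first term is skew-adjoint. The second is bounded, because $\mu_C^{-1}$ is bounded in $L^2$. Thus $\mathcal L$ generates a group on the $L^2$ functions of mean zero.

\begin{theorem}\label{thm:nogo}
For the flow \eqref{e:chirp} and every admissible control of finite type with $Qu_e=0$,
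\[
 \sup_{t\ge0}\|e^{t\mathcal L}\|=\infty .
\]
Consequently, there is no $c_0$ such that all small smooth perturbations lead to solutions of \eqref{e:LP} with $\|\eta(t)\|_*\le c_0\|\eta(0)\|_*$ for all $t\ge0$.
\end{theorem}

\begin{proof}
\emph{The metric at the origin.}
Let $\Om_1,\dots,\Om_J$, $\gamma_j$, $\ell_j$ describe the control. Define the matrix field $g=1-\gamma_jA\otimes A$ on $\Om_j$ and $g=1$ elsewhere. It belongs to $W^{2,\infty}$, since $A\otimes A$ and its first derivatives vanish on the relative boundary of each $\Om_j$. If $\ell_j(v)=0$ for all $j$, then $\mu_Cv=P(gv)$.

We claim that $g(0,0)=\operatorname{diag}(1,\beta)$ for some $\beta$. This is clear if $A(0,0)=0$. If the origin lies in $\Om_j$, then $Qu_e=0$ gives $\gamma_jUA(\del_x)=\ell_j(u_e)$ on $\Om_j$. As $U(0)=0$, the constant $\ell_j(u_e)$ vanishes. As $U\ne0$ on a dense set, $\gamma_jA(\del_x)=0$ on $\Om_j$, and the claim follows.

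\emph{Rescaling.}
Put $y_n=(2\pi n)^{-1/2}$, $\rho_n=y_n^3/2$ and $a_n=e^{-1/y_n}$. Introduce coordinates by $x=\rho_n\xi$ and $y=y_n+\rho_ns$. On bounded sets, $y^{-2}=2\pi n-s+O(y_n^2)$ and $1/y=1/y_n+O(y_n)$, also after differentiation in $s$. Hence
\[
 U/a_n\to\cos s\quad\text{in }C^2_{\rm loc},\qquad g\to\operatorname{diag}(1,\beta)\quad\text{in }W^{2,\infty}_{\rm loc}.
\]

Fix a complex valued $\Phi\in C_c^\infty(\R^2)$ and $J+1$ of its translates in the $\xi$-direction, with disjoint supports. For large $n$, choose a linear combination $\Phi_n$ of these translates, with coefficient vector of length one, such that
\[
 v_n=\nabla^s\big(\Phi_n(x/\rho_n,(y-y_n)/\rho_n)\big)
\]
satisfies the $J$ conditions $\ell_j(v_n)=0$. Then $\mu_Cv_n=P(gv_n)$ has vanishing circulations and vorticity $\zeta_n=\curl(gv_n)$. With $\Delta_\beta=\beta\del_\xi^2+\del_s^2$,
\[
 \rho_n^2\zeta_n-\Delta_\beta\Phi_n\to0\quad\text{in }H^1(d\xi\,ds).
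\]
The inequality $\ip{\mu_Cv_n}{\bar v_n}\ge c\|v_n\|^2$ gives in the limit $\int\beta|\del_\xi\Phi|^2+|\del_s\Phi|^2\ge c\int|\nabla\Phi|^2$ for all $\Phi$. Hence $\beta>0$.

\emph{The resolvent estimate fails.}
Suppose that $\|e^{t\mathcal L}\|\le c_0$ for $t\ge0$. Then $\lambda\|\zeta_n\|\le c_0\|(\lambda-\mathcal L)\zeta_n\|$ for all $\lambda>0$. Take $\lambda=\lambda_0a_n/\rho_n$ with $\lambda_0>0$, rescale and let $n\to\infty$. The limiting operators commute with translations in $\xi$, and the translates have disjoint supports. We obtain
\begin{equation}\label{e:res}
 \lambda_0\|\Delta_\beta\Phi\|\le c_0\big\|\lambda_0\Delta_\beta\Phi+\cos s\;\del_\xi(\Delta_\beta\Phi+\Phi)\big\|
\end{equation}
in $L^2(\R^2)$, for every $\Phi\in C_c^\infty(\R^2)$.

Let $\sigma$ and $\varphi$ be as in Lemma~\ref{lem:kolm}, and put $\alpha=1/(2\sqrt\beta)$ and $\lambda_0=\alpha\sigma$. The function $e^{i\alpha\xi}\varphi(s)$ is annihilated by the operator on the right of \eqref{e:res}, but not by $\Delta_\beta$. Take $\Phi=e^{i\alpha\xi}\varphi(s)\chi(\xi/T,s/T)$ with a fixed non-zero $\chi\in C_c^\infty(\R^2)$. As $T\to\infty$, the left side of \eqref{e:res} grows like $T$, while the right side stays bounded. This is a contradiction.

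\emph{The nonlinear equation.}
Suppose that the nonlinear estimate holds. Let $\zeta_0$ be smooth with mean zero. Consider the solution with initial perturbation $\eps\zeta_0$ and put $\zeta^\eps=\delta\om/\eps$. Then $\|\zeta^\eps(t)\|\le c_0\|\zeta_0\|$ and
\[
 \dot\zeta^\eps=\mathcal L\zeta^\eps-\eps\operatorname{div}(\zeta^\eps v^\eps),
\]
where $v^\eps=\mu_C^{-1}\eta/\eps$ is bounded in $L^2$. A weak-$*$ limit as $\eps\to0$ is a weak solution of the linear equation with datum $\zeta_0$, hence equals $e^{t\mathcal L}\zeta_0$. It obeys the same bound. By density $\|e^{t\mathcal L}\|\le c_0$, which we have excluded.
\end{proof}

\section{Perturbations of the charge}\label{sec:charge}
So far the relation $q=-C\nu$ has been exact. Now let $p=q+C\nu$ be initially non-zero, and steer the charge so that $\dot p=-p$. Damping the deviation from the feedback relation is an idea of \cite{H23}.

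\begin{proposition}
For the controls of Theorem~\ref{thm:main} and Theorem~\ref{thm:vanish}(2), the solutions of \eqref{e:sys} with $\|\eta(0)\|_*\le1$ and $\|p(0)\|_{C^1}\le1$ satisfy
\[
 \|\eta(t)\|_*^2\le c\big(\|\eta(0)\|_*^2+\|p(0)\|_{C^1}\big),\qquad t\ge0 .
\]
\end{proposition}

\begin{proof}
If $A=0$ there is nothing to prove. Otherwise the control satisfies the hypotheses of Lemma~\ref{lem:stab}; in Theorem~\ref{thm:main}(2) this holds after the scaling used there. For these controls $(C\nu)\,d(A\cdot u)$ is exact for all $\nu$ and $u$. Hence $f=P(p\,d(A\cdot u))$ and $u=\mu_C^{-1}\nu-P(pA)$. This gives
\begin{gather*}
 \dot\om+u\cdot\nabla\om=*\big(dp\wedge d(A\cdot u)\big),\qquad \dot c_i=-\oint_{\Gamma_i}(A\cdot u)\,dp,\\
 \dot h_C=-\ip{\om u^\perp}{P(pA)}+\ip{f}{\mu_C^{-1}\nu},
\end{gather*}
where $u^\perp=(-u_2,u_1)$.

Put $\eps_0=\|p(0)\|_{C^1}$. We have $\|p(t)\|_{C^1}=e^{-t}\eps_0$ and $\|u\|_{H^1}\le c(\|\nu\|_*+1)$. By the first two equations, the trace theorem and Gronwall's lemma, $\|\nu\|_*$ is bounded. Using also $H^1\subset L^4$, the derivatives of $c_i$, $\Cas$ and $h_C$ are at most $ce^{-t}\eps_0$ in absolute value. So these quantities vary by at most $c\eps_0$.

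In the proof of Lemma~\ref{lem:stab} this increases $a^2$ by $c\eps_0$. In the first case the bound \eqref{e:claim} increases by $c\eps_0$. In the second case $\mathcal N$ is bounded below, so the bound increases by at most $c\sqrt{\eps_0}\,\mathcal N$. The last step of that proof now gives
\[
 (g_0-2\delta)\mathcal N^2\le c\big(\|\eta(0)\|_*^2+\eps_0+\sqrt{\eps_0}\,\mathcal N\big),
\]
which implies the claim.
\end{proof}

\section{Feedback stabilization of sinusoidal shear flow}\label{sec:shear}
Let $M=(\R/X\pi\Z)\times[0,Y\pi]$ and $\nu_e=(\cos y,0)$. Then $\om_e=\sin y$ and $\psi_e=-\om_e$. Theorem~\ref{thm:vanish}(2) yields, for all $X$ and $Y$, a control which vanishes at $\nu_e$ and satisfies \eqref{e:main}.

The control \eqref{e:control} is particularly simple here. For $G=\mathrm{id}$ we have $w=\nu_e$. After a constant factor is moved from $A$ to $q$, it reads
\begin{equation}\label{e:shear}
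 A=\cos y\,dx,\qquad q=-(k-1)\frac{\ip{\nu_e}{\nu}}{\|\nu_e\|^2}.
\end{equation}

\begin{theorem}\label{thm:shear}
Let $X,Y>0$ be arbitrary, $k\ge1$ and $k>Y^2$. Under the control \eqref{e:shear}, the equilibria $\nu_e$ and $\nu_e/k$ are Lyapunov stable in $\|\cdot\|_*$. The second one has velocity $(\cos y,0)$.
\end{theorem}

\begin{proof}
If $\eta$ has vanishing circulations, then $\|\eta\|\le Y\|\delta\om\|$. Indeed, the $x$-average of $\eta$ and the stream function of the remainder both vanish on the walls, and Poincar\'e's inequality on $[0,Y\pi]$ applies to each. Subtracting a field with the given circulations, we get for all $\eta\in\du$
\[
 \|\eta\|\le Y\|\delta\om\|+c\sum|c_i(\eta)|.
\]
Let $\theta=\|\nu_e\|^{-2}$, and let $\eta_\perp$ be the part of $\eta$ orthogonal to $\nu_e$. By \eqref{e:cas}, $z=m+\frac12\|\delta\om\|^2$ is conserved. Following \cite{HMRW85}, we use a nonlinear function of this Casimir and consider the conserved quantity
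\[
 V=2z+\theta z^2-\frac2k\big(h_C(\nu)-h_C(\nu_e)\big)
  =\|\delta\om\|^2-\frac1k\|\eta_\perp\|^2+\theta(z^2-m^2).
\]
The last term is $O(\|\eta\|_*^3)$. Since $k>Y^2$, the sum of $V$ and a large multiple of $\sum c_i(\eta)^2$ is comparable to $\|\eta\|_*^2$ near $\eta=0$. This proves stability of $\nu_e$. Scaling gives that of $\nu_e/k$.
\end{proof}

\begin{remark}[Range of instability]
For $Y<1$ one may take $k=1$, that is, no control. In the range treated in \cite{H21} the flow is therefore stable for every $X$ already by Arnold's second theorem \cite{AK98}. For $Y>1$ the free flow has exponentially growing modes of all wave numbers in $(0,\sqrt{1-Y^{-2}})$, by \cite{L03}. It is thus linearly unstable when $4X^{-2}+Y^{-2}<1$. Theorem~\ref{thm:shear} stabilizes these flows with a gain independent of $X$.
\end{remark}

\section{Appendix: two auxiliary lemmas}

\subsection{Potentials with disjoint supports}
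We use the usual corrector of periodic homogenization.

\begin{lemma}\label{lem:disjoint}
Let $M$ be two-dimensional, $z_0,\dots,z_N\in\du$ and $\eps>0$. There are smooth one-forms $A_0,\dots,A_N$ with pairwise disjoint supports and $\|PA_j-z_j\|<\eps$.
\end{lemma}

\begin{proof}
Consider first one field $z=z^1dx+z^2dy$. Let $\varrho$ be smooth and $1$-periodic with mean $1$, supported in a small neighbourhood of $\Z$. Let $F$ be a periodic primitive of $\varrho-1$. For small $\delta>0$, which divides $X\pi$ in the case of the cylinder, put
\[
 A=z^1\varrho(x/\delta)\,dx+z^2\varrho(y/\delta)\,dy .
\]
Then
\[
 A-z=\delta\,d\big(F(x/\delta)z^1+F(y/\delta)z^2\big)-\delta F(x/\delta)\,dz^1-\delta F(y/\delta)\,dz^2,
\]
so that $\|PA-z\|=O(\delta)$. The area of the support of $A$ is as small as we wish, uniformly in $\delta\le1$, by the choice of $\varrho$.

Now proceed by induction. Given $A_0,\dots,A_{j-1}$, construct $A_j$ in this way. Multiply the earlier forms by a smooth function with values in $[0,1]$ which vanishes near the support of $A_j$ and equals $1$ outside a slightly larger neighbourhood. The earlier forms are bounded, so their strict inequalities persist if this neighbourhood has sufficiently small area.
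\end{proof}

\subsection{Instability of Kolmogorov flow}
The following fact is classical \cite{MS61,FSV97}. We include a short proof.

\begin{lemma}\label{lem:kolm}
There are $\sigma>0$ and a smooth $2\pi$-periodic function $\varphi$ such that $\zeta=\varphi''-\varphi/4$ is non-zero and $\sigma\zeta+i\cos s\,(\zeta+\varphi)=0$.
\end{lemma}

\begin{proof}
On $L^2(\R/2\pi\Z)$ let $S$ be multiplication by $\cos s$, and let $B=1-(\frac14-\del_s^2)^{-1}$. Then $B=-3$ on constants and $B\ge\frac15$ on their complement, while $S$ exchanges even and odd Fourier modes. On the span of the even modes, $H=SBS$ is therefore non-negative and injective.

On this span, $H^{1/2}BH^{1/2}$ is a rank one perturbation of a non-negative operator. It is not itself non-negative, since $H^{1/2}$ has dense range. So it has an eigenvector $\zeta_1$ with an eigenvalue $-\sigma^2<0$. The function $\zeta_0=H^{1/2}\zeta_1\ne0$ satisfies $(SB)^2\zeta_0=-\sigma^2\zeta_0$.

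Put $\zeta=\sigma\zeta_0-iSB\zeta_0$, which is non-zero since its even modes are $\sigma\zeta_0$. Then $\sigma\zeta+iSB\zeta=0$. With $\varphi=(\del_s^2-\frac14)^{-1}\zeta$ we have $B\zeta=\zeta+\varphi$, which gives the equation. Smoothness follows by iteration from $(\sigma+i\cos s)\zeta=-i\varphi\cos s$.
\end{proof}

\end{document}
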